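# Stein's method and large perturbations: a sharp criterion and the exact Stein factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbour, Čekanavičius and Xia proved that bounds on the solutions of a Stein equation survive a perturbation of relative norm less than one. We replace this hypothesis by the existence of a corrector. For a general class of Stein operators on the integers, we show that total variation Stein factors of Poisson order exist if and only if an explicit symbol does not vanish, however large the perturbation. We also find the exact asymptotic constant. This characterizes the compound Poisson laws of finite variance that have such factors; all Pólya–Aeppli laws are among them. Finally, the logarithm in the Barbour–Chen–Loh bound can be removed for each fixed clump distribution of finite variance, but not uniformly.

## 1. Previously known results

Let $\mathcal A_0$ be a Stein operator with a bounded solution operator $R$, and let $\mathcal A_1=\mathcal A_0+\mathcal U$. Barbour, Čekanavičius and Xia [1, Theorems 2.1 and 2.4] show that if

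$$\gamma:=\|\mathcal UR\|<1, \tag{1}$$

then the Stein equation for $\mathcal A_1$ has a solution operator of norm at most $\|R\|/(1-\gamma)$. They deduce an approximation theorem. Later work [11, 13, 15] uses other operators $\mathcal A_0$ but keeps a contraction condition.

The motivating case is the compound Poisson law $\pi$ of $\sum_{l\ge1}lZ_l$, with independent $Z_l\sim\mathrm{Po}(\lambda_l)$. We assume that its variance is finite, and write

$$\theta=\sum_l l\lambda_l,\qquad \nu_l=\frac{l\lambda_l}{\theta},\qquad N(z)=\sum_l\nu_lz^l,\qquad b=\sum_l l\nu_l .$$

Thus $\pi$ has mean $\theta$ and variance $b\theta$. Its Stein operator is

$$\mathcal Ag(j)=\theta\sum_l\nu_l\,g(j+l)-jg(j),\qquad j\ge0,$$

and $\pi(\mathcal Ag)=0$ for bounded $g$. Write $\Delta g(j)=g(j+1)-g(j)$.

Barbour, Chen and Loh [2] showed that, for bounded $f$, the equation $\mathcal Ag=f-\pi(f)$ has a unique bounded solution $g_f$ on $\{1,2,\dots\}$, and that

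$$\|g_f\|_\infty,\ \|\Delta g_f\|_\infty\le 2e^{\theta}\|f\|_\infty . \tag{2}$$

Exponential growth does occur. The total variation Stein factor is

$$H(\theta,\nu)=\sup_{\|f\|_\infty\le1}\|\Delta g_f\|_\infty ,$$

which is twice the supremum over indicator functions. To my knowledge, the best general results on it are the following.

* If $b<3/2$, then $H\le 2/((3-2b)\theta)$ (Barbour and Xia [5]). This comes from (1) with $\mathcal A_0$ the Poisson operator. Under the same condition, [1, Example 3.3] treats the Wasserstein and point metrics.
* If $\nu_l$ is nonincreasing and $d=\lambda_1-2\lambda_2>0$, then [2]
$$H\le d^{-1}\{(2d)^{-1}+2\log^+(2d)\}. \tag{3}$$
Example 3.4 of [1] extends this to perturbations of size $O(1/\log\theta)$.
* For Kolmogorov test functions, the logarithm in (3) can be removed [6]. Bounds with a logarithm hold for these test functions under Fourier conditions of Barbour and Utev [3] and Daly [9].
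* If $\nu$ is aperiodic and has an exponential moment, Barbour and Utev [4] obtain bounds of Poisson order for $j$ above a fixed fraction of $\theta$. This adds a lower tail probability to the approximation error and does not bound $H$.

## 2. New results

### 2.1 The perturbation theorem with a corrector

We use the setting of [1]. Let $\pi_0$ be a probability measure on $\mathcal X$ with support $\mathcal X_0$. Let $\mathcal F$ be a Banach space of $\pi_0$-integrable functions and $\mathcal G$ a normed space. The linear operators $\mathcal A_0$ and $\mathcal A_1=\mathcal A_0+\mathcal U$ map $\mathcal G$ to functions on $\mathcal X$. The operator $R:\mathcal F\to\mathcal G$ is bounded and linear, with $\mathcal A_0Rf=(f-\pi_0f)\mathbf 1_{\mathcal X_0}$. For a signed measure $\mu$, put

$$\kappa(\mu)=\sup_{\|f\|\le1}\int_{\mathcal X\setminus\mathcal X_0}|f-\pi_0f|\,d|\mu| .$$

A *corrector* is a bounded linear map $\mathcal C:\mathcal F\to\mathcal G$ such that $K=\mathcal UR+\mathcal A_1\mathcal C$ is a bounded operator on $\mathcal F$ with $\Gamma:=\sum_{n\ge0}\|K^n\|<\infty$.

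**Theorem 1.** In (b) and (c), let $\pi_1$ be a signed measure of total mass one that integrates $\mathcal F$ and satisfies $\pi_1(\mathcal A_1g)=0$ for all $g\in\mathcal G$.

(a) If $\mathcal C$ is a corrector, then $\mathcal B=(R+\mathcal C)(1+K)^{-1}$ has norm at most $\Gamma\|R+\mathcal C\|$, and $\mathcal A_1\mathcal Bf-f$ is constant on $\mathcal X_0$.

(b) Suppose also that a probability measure $\mu$ integrates $\mathcal F$, and that $|\mu(\mathcal A_1g)|\le\varepsilon\|g\|_{\mathcal G}$ on the range of $R+\mathcal C$. Then
$$\sup_{\|f\|\le1}|\mu f-\pi_1f|\le\Gamma\{\varepsilon\|R+\mathcal C\|+\kappa(\mu)+\kappa(\pi_1)\}.$$

(c) Conversely, suppose that $\mathcal X_0=\mathcal X$, that $\mathbf 1\in\mathcal F$, and that $\pi_0,\pi_1$ are bounded functionals on $\mathcal F$. If $\mathcal A_1g=f-\pi_1f$ has a bounded linear solution operator, then a corrector exists.

The theorems of [1] are the case $\mathcal C=0$, $\|K\|<1$. Theorem 1 itself is elementary. The main work is to decide when correctors exist with bounds of the right order, and the next theorem does this on the integers.

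### 2.2 The sharp criterion

Let $\mathbb T$ be the unit circle. Let $\mathsf W$ be the Banach algebra of functions $p(z)=\sum_{k\in\mathbb Z}p[k]z^k$ on $\mathbb T$ with real coefficients and $\|p\|_{\mathsf W}=\sum_k|p[k]|<\infty$. Wiener's lemma states that $1/p\in\mathsf W$ if $p\in\mathsf W$ has no zero on $\mathbb T$. For bounded $g$, put $p(S)g(j)=\sum_kp[k]g(j+k)$.

Fix a closed interval $I\subseteq[0,\infty)$, possibly unbounded, with $1$ in its interior. Fix a continuous map $t\mapsto T_t$ from $I$ to $\mathsf W$ with relatively compact range, such that $b:=T_1(1)>0$. Consider

$$\mathcal A_1g(j)=\theta\,[T_{j/\theta}(S)\Delta g](j)+(\theta-j)g(j),\qquad j\in J_\theta:=\mathbb Z\cap\theta I . \tag{4}$$

The Poisson operator has $T_t=1$, and **we do not assume that $T_t-1$ is small**. Compound Poisson operators, including signed ones on $\mathbb Z$, have $T_t=(N-1)/(z-1)$. Binomial and negative binomial operators have $T_t=1+ct$, with $I$ compact.

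The *symbol* of (4) is

$$\sigma_t(z)=(z-1)T_t(z)+1-t .$$

Let $\tau_j$ be the point of $I$ nearest to $j/\theta$. We extend (4) to all $j\in\mathbb Z$ by $\mathcal A_1g(j)=\theta[\sigma_{\tau_j}(S)g](j)$. The best possible Stein factor for (4) is

$$H_I(\theta)=\sup_{\|f\|_\infty\le1}\ \inf\{\|\Delta g\|_\infty:\ g\in\ell^\infty(\mathbb Z),\ \mathcal A_1g-f\text{ is constant on }J_\theta\},$$

where $\inf\emptyset=\infty$. Our condition is

$$\sigma_t(z)\ne0\quad\text{for all }t\in I,\ z\in\mathbb T\setminus\{1\}. \tag{E}$$

**Theorem 2 (main theorem).** If (E) fails, then $\theta H_I(\theta)\to\infty$ as $\theta\to\infty$. If (E) holds, then

$$\lim_{\theta\to\infty}\theta H_I(\theta)=M:=\sup_{t\in I\setminus\{1\}}\Big\|\frac{z-1}{\sigma_t(z)}\Big\|_{\mathsf W}<\infty .$$

In that case, for each $\varepsilon>0$ and all large $\theta$, there is a linear map $\mathcal B$ on $\ell^\infty(\mathbb Z)$ such that $\mathcal A_1\mathcal Bf-f$ is constant on $\mathbb Z$ and

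$$\|\Delta\mathcal Bf\|_\infty\le\frac{M+\varepsilon}{\theta}\|f\|_\infty,\qquad |\mathcal Bf(j)|\le\frac{C\|f\|_\infty}{\sqrt\theta+\theta|1-\tau_j|}, \tag{5}$$

with $C$ independent of $\theta$, $f$ and $j$.

### 2.3 Compound Poisson laws

For a compound Poisson law, $\sigma_t=N-t$. With $I=[0,\infty)$, condition (E) becomes

$$N(z)\notin[0,1]\quad\text{for all }z\in\mathbb T\setminus\{1\}. \tag{N}$$

**Theorem 3.** Fix $\nu$ with $b<\infty$. The constants $C$ below depend only on $\nu$, and in (d) also on $\phi$.

(a) We have $\sup_{\theta>0}\theta H(\theta,\nu)<\infty$ if and only if (N) holds. In that case $\|g_f\|_\infty\le C\theta^{-1/2}\|f\|_\infty$, and
$$\lim_{\theta\to\infty}\theta H(\theta,\nu)=M=\sup_{t\ge0,\ t\ne1}\Big\|\frac{z-1}{N(z)-t}\Big\|_{\mathsf W}.$$

(b) Assume (N) and $a:=\sum_l\binom l2\nu_l<\infty$. Put $\zeta=\sqrt{b(1+bM)/\theta}$ and $\gamma_\theta=4aM\zeta/b$. If $\zeta\le1$ and $\gamma_\theta<1$, then
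$$H(\theta,\nu)\le\frac{2(1+2aM)}{b\theta(1-\gamma_\theta)} .$$

(c) Assume (N), and let $\theta$ be large. For Lipschitz $f$ the Stein equation has a bounded solution $g_f$, and
$$\|\Delta^kg_f\|_\infty\le C\theta^{-k/2}\|\Delta f\|_\infty,\qquad k=0,1,2.$$
For $f\in\ell^1$, we have $\|g_f\|_\infty+\|\Delta g_f\|_1\le C\theta^{-1}\|f\|_1$.

(d) Instead of (N), assume only that $\gcd\{l:\nu_l>0\}=1$. Let $t_*$ be the supremum of $0$ and the real values of $N$ on $\mathbb T\setminus\{1\}$. Then $t_*<1$. Let $\phi\in(t_*,1)$. If a random variable $X\in\mathbb Z_+$ satisfies $|\mathbb E\mathcal Ag(X)|\le\varepsilon_0\|g\|_\infty+\varepsilon_1\|\Delta g\|_\infty$ for all bounded $g$, then
$$d_{TV}(\mathcal L(X),\pi)\le C\{\varepsilon_0\theta^{-1/2}+\varepsilon_1\theta^{-1}+\mathbb P(X\le\phi\theta)\}.$$

Parts (a) and (c) replace $b<3/2$ by (N) in all three metrics of [1, Example 3.3]. Part (d) is the estimate of [4], with finite variance in place of an exponential moment.

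The table shows when $H=O(1/\theta)$. The last column is proved in Section 7.

| Family | From [5] | From [2], with an extra $\log\theta$ | Exact range |
|---|---|---|---|
| Pólya–Aeppli, $\lambda_l\propto p^l$ | $p<1/5$ | $p<1/2$ | all $p<1$, with $M=2\big(\frac{1+p}{1-p}\big)^2$ |
| Neyman type A, $\lambda_l\propto s^l/l!$ | $s<1/2$ | $s<1$ | $s<4.603\ldots$ |
| $\nu_l$ nonincreasing | $b<3/2$ | $\nu_1>\nu_2$ | $\gcd\{l:\nu_l>\nu_{l+1}\}=1$ |

In particular, the logarithm in (3) can be removed for each fixed $\nu$ with $b<\infty$. It cannot be removed uniformly in $\nu$.

**Theorem 4.** There are $c>0$ and compound Poisson laws with $\theta\to\infty$, with $\nu$ nonincreasing and finitely supported, and with $\lambda_1-2\lambda_2=\theta/2$, such that $H(\theta,\nu)\ge c\,\theta^{-1}\log\theta$.

**Scope.** Theorem 1 holds on general spaces, but the explicit criterion concerns integer-valued targets only. The constants denoted by $C$ are not computed.

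**Sources of ideas.** Freezing coefficients and passing to local limits are standard in elliptic PDE. Symbols like $\sigma_t$ occur in the theory of twisted Toeplitz matrices [14]. Applying Wiener's lemma to $(N-1)/(z-1)$ comes from renewal theory [10].

## 3. Proof of Theorem 1

Put $\tilde f=\sum_{n\ge0}(-K)^nf$. Then $\tilde f+K\tilde f=f$ and $\|\tilde f\|\le\Gamma\|f\|$. Since $\mathcal A_1(R+\mathcal C)=\mathcal A_0R+K$,

$$\mathcal A_1\mathcal Bf=f-\pi_0\tilde f-(\tilde f-\pi_0\tilde f)\mathbf 1_{\mathcal X\setminus\mathcal X_0}. \tag{6}$$

This proves (a). Integrating (6) against $\mu-\pi_1$, which has mass zero, proves (b).

For (c), let $\mathcal B'$ be a solution operator and take $\mathcal C=\mathcal B'-R$. Then $Kf=(\pi_0f-\pi_1f)\mathbf 1$, so $K$ is bounded and $K^2=0$. ∎

## 4. Proof of Theorem 2

### 4.1 Two lemmas

The first lemma is a version on $\mathbb Z$ of a known birth–death estimate; compare [8].

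**Lemma 5.** Let $\beta_j>0$ be nonincreasing and $\delta_j>0$ nondecreasing on $\mathbb Z$, and suppose that $\beta_j-\delta_j$ takes both signs. Let $\pi_0$ be the probability measure with $\pi_0(j)\beta_j=\pi_0(j+1)\delta_{j+1}$. There is a bounded linear operator $R$ on $\ell^\infty(\mathbb Z)$ such that $u=Rf$ satisfies

$$\beta_ju(j+1)-\delta_ju(j)=f(j)-\pi_0f,\qquad |f(j)-\beta_j\Delta u(j)|\le\|f\|_\infty .$$

In particular, $|\Delta u(j)|\le2\|f\|_\infty/\beta_j$.

*Proof.* The measure $\pi_0$ exists because its weights decay geometrically in both directions. Put $F_j=\pi_0(-\infty,j]$ and

$$x_j=\frac{F_j}{\beta_j\pi_0(j)}=\frac1{\beta_j}+\frac{\delta_j}{\beta_j\beta_{j-1}}+\cdots,\qquad
y_j=\frac{1-F_j}{\beta_j\pi_0(j)}=\frac1{\delta_{j+1}}+\frac{\beta_{j+1}}{\delta_{j+1}\delta_{j+2}}+\cdots .$$

Term by term, $x_j$ is nondecreasing and $y_j$ is nonincreasing. The equation is solved by

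$$u(j+1)=y_j\sum_{k\le j}\pi_0(k)f(k)-x_j\sum_{k>j}\pi_0(k)f(k).$$

We have $|u(j+1)|\le2\|f\|_\infty\min(x_j,y_j)$, which is bounded in $j$.

In $\Delta u(j)$, the coefficient of $f(k)$ is nonpositive for $k\ne j$. The coefficient of $f(j)$ is $\pi_0(j)(y_j+x_{j-1})\le1/\beta_j$. The coefficients sum to zero, because $R\mathbf 1=0$. Hence $f(j)-\beta_j\Delta u(j)$ is a convex combination of values of $f$. ∎

**Lemma 6.** Fix $D$. Suppose that $\|f\|_\infty\le1$, that $g$ is bounded with $\theta\|\Delta g\|_\infty\le D$, and that $\mathcal A_1g=f-c$ on a set $J'\supseteq J_\theta$.

(i) For large $\theta$, we have $|g(j)|\le C/(\sqrt\theta+\theta|1-\tau_j|)$ on $J'$. Here $C$ and the threshold for $\theta$ depend only on $D$, $I$ and $T$.

(ii) Take a sequence of such data with $\theta_n\to\infty$. Let $j_n$ be integers with $\tau_{j_n}\to t\in I$, such that, for each $i\in\mathbb Z$, eventually $j_n+i\in J_n'$. Along a subsequence, $\theta_n\Delta g_n(j_n+\cdot)$ and $f_n(j_n+\cdot)$ have pointwise limits $v$ and $h$, and

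$$\sigma_t(S)v=\Delta h. \tag{7}$$

*Proof.* (i) The equation gives $\theta(\tau_j-1)g(j)=c+O(1)$ on $J'$. Choose $j_\pm\in J_\theta$ with $\sqrt\theta\le\pm(j_\pm-\theta)\le2\sqrt\theta$. Then

$$g(j_+)-g(j_-)=c\Big(\frac1{j_+-\theta}+\frac1{\theta-j_-}\Big)+O(\theta^{-1/2}).$$

The left side is $O(\theta^{-1/2})$ and the bracket is at least $\theta^{-1/2}$, so $c=O(1)$. This proves the claim when $\theta|1-\tau_j|\ge\sqrt\theta$. For the remaining $j$ we have $|j-j_+|\le3\sqrt\theta$, so $|g(j)|\le|g(j_+)|+3D\theta^{-1/2}$.

(ii) The limits exist by a diagonal argument. Put $v_n=\theta_n\Delta g_n(j_n+\cdot)$ and $j=j_n+i$. Subtracting the equation at $j$ from that at $j+1$ gives

$$T_{\tau_{j+1}}(S)v_n(i+1)-T_{\tau_j}(S)v_n(i)+(1-\tau_j)v_n(i)-\theta_n(\tau_{j+1}-\tau_j)g_n(j+1)=\Delta f_n(j).$$

The last term on the left tends to zero by (i), since $\theta_n|\tau_{j+1}-\tau_j|\le1$. Continuity of $T$ and dominated convergence give (7). ∎

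### 4.2 Construction of the corrector

Assume (E) and fix $\gamma\in(0,1)$. Put $\beta(t)=b+(1-t)_+$, and take as reference operator

$$\mathcal A_0u(j)=\theta\{\beta(\tau_j)\Delta u(j)+(1-\tau_j)u(j)\}.$$

Lemma 5 applies with $\beta_j=\theta\beta(\tau_j)$ and $\delta_j=\theta(\beta(\tau_j)-1+\tau_j)$. Write $u=Rf$ and $w=\theta\Delta u$, so that $\|w\|_\infty\le2\|f\|_\infty/b$.

Given a bounded family $q_t\in\mathsf W$, $t\in I$, define

$$Qw(j)=[q_{\tau_j}(S)w](j),\qquad \mathcal Cf=\theta^{-1}Qw,\qquad e_t=T_t-\beta(t)+\sigma_tq_t .$$

With $t=\tau_j$, we have

$$\mathcal Uu(j)=[(T_t-\beta(t))(S)w](j),\qquad \mathcal A_1\mathcal Cf(j)=\sum_k\sigma_t[k]\,[q_{\tau_{j+k}}(S)w](j+k).$$

Adding these gives

$$Kf(j)=[r_j(S)w](j),\qquad r_j=e_t+\sum_{k\ne0}\sigma_t[k]\,z^k\,(q_{\tau_{j+k}}-q_t). \tag{8}$$

In particular, $\|K\|\le(2/b)\sup_j\|r_j\|_{\mathsf W}$. We now choose $q_t$ so that $r_j$ is small. Put $\eta=b\gamma/4$.

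*At $t=1$.* We have $\sigma_1=(z-1)T_1$. By (E) and $b>0$, the function $T_1$ has no zero on $\mathbb T$, so $1/T_1\in\mathsf W$. Truncating the series $b-T_1=\sum_kT_1[k](1-z^k)$ gives a Laurent polynomial $V$ with $\|b-T_1-(z-1)V\|_{\mathsf W}<\eta$. Put $q^\circ=V/T_1$. By continuity,

$$\|T_t-\beta(t)+\sigma_tq^\circ\|_{\mathsf W}<\eta$$

for $t$ in a neighbourhood of $1$.

*Away from $t=1$.* For $t\ne1$ we have $\sigma_t(1)=1-t\ne0$, so $\sigma_t$ is invertible in $\mathsf W$. Let $\chi:I\to[0,1]$ be continuous, equal to $1$ near $1$, and compactly supported in the neighbourhood above. Set

$$q_t=\chi(t)\,q^\circ+(1-\chi(t))\,\frac{\beta(t)-T_t}{\sigma_t}. \tag{9}$$

Then $e_t=\chi(t)(T_t-\beta(t)+\sigma_tq^\circ)$, so $\|e_t\|_{\mathsf W}\le\eta$ for all $t$.

The map $t\mapsto q_t$ is continuous. If $I$ is unbounded, then $\|q_t\|_{\mathsf W}=O(1/t)$ as $t\to\infty$. So the map is bounded and uniformly continuous. By relative compactness of the range of $T$,

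$$\lim_{n\to\infty}\ \sup_{t\in I}\sum_{|k|>n}|\sigma_t[k]|=0.$$

Since $|\tau_{j+k}-\tau_j|\le|k|/\theta$, the sum in (8) tends to zero in $\mathsf W$ as $\theta\to\infty$, uniformly in $j$. Hence $\|K\|\le\gamma$ for large $\theta$.

Apply Theorem 1(a) with $\mathcal X_0=\mathcal X=\mathbb Z$ and $\mathcal F=\mathcal G=\ell^\infty(\mathbb Z)$. With $\tilde f=(1+K)^{-1}f$ and $\tilde u=R\tilde f$, we obtain

$$\mathcal Bf=\tilde u+Q\Delta\tilde u,\qquad \mathcal A_1\mathcal Bf=f-\pi_0\tilde f,\qquad \|\tilde f\|_\infty\le\frac{\|f\|_\infty}{1-\gamma}. \tag{10}$$

It follows that

$$\theta\|\Delta\mathcal Bf\|_\infty\le\frac{2\,(1+2\sup_t\|q_t\|_{\mathsf W})}{b(1-\gamma)}\,\|f\|_\infty . \tag{11}$$

Thus (E) implies $\limsup\theta H_I(\theta)<\infty$. Lemma 6(i) with $J'=\mathbb Z$ gives the second bound in (5).

### 4.3 Necessity and the lower bound

Now do not assume (E). Suppose that $\theta_nH_I(\theta_n)<D$ along a sequence $\theta_n\to\infty$.

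Fix $t\in I$ and $h$ with $\|h\|_\infty\le1$. Choose $j_n$ such that $j_n/\theta_n\to t$ and the distance from $j_n$ to $\mathbb Z\setminus J_{\theta_n}$ tends to infinity. Take $f_n=h(\cdot-j_n)$, and let $g_n$ be a solution on $J_{\theta_n}$ with $\theta_n\|\Delta g_n\|_\infty\le D$. Lemma 6(ii) shows that

$$\sigma_t(S)v=\Delta h\quad\text{has a solution with }\|v\|_\infty\le D. \tag{12}$$

Suppose that $\sigma_t(z_0)=0$ for some $z_0\in\mathbb T\setminus\{1\}$. Applying (12) to the real and imaginary parts of $z_0^{\,j}$ gives a bounded complex sequence $v$ with

$$z_0^{-j}\,\sigma_t(S)v(j)=z_0-1\quad\text{for all }j.$$

Average this over $j=1,\dots,n$. The average of the left side differs from $\sigma_t(z_0)\,n^{-1}\sum_{j=1}^nz_0^{-j}v(j)=0$ by at most

$$2\|v\|_\infty\sum_k|\sigma_t[k]|\min(1,|k|/n),$$

which tends to zero. This contradicts $z_0\ne1$. So (E) holds, which proves the first assertion of the theorem.

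For $t\ne1$, put $m_t=(z-1)/\sigma_t\in\mathsf W$. The solution in (12) must be $v=m_t(S)h$. Taking $h(k)=\operatorname{sign}m_t[k]$ gives $\|m_t\|_{\mathsf W}=v(0)\le D$. Together with Section 4.2, this shows that under (E)

$$M\le\liminf_{\theta\to\infty}\theta H_I(\theta)<\infty . \tag{13}$$

### 4.4 The exact constant

Assume (E). We first show that

$$\|1/T_1\|_{\mathsf W}+1/b\le M. \tag{14}$$

We have $|m_t|\le M$ on $\mathbb T$, and $m_t\to1/T_1$ pointwise on $\mathbb T\setminus\{1\}$ as $t\to1$. So the Fourier coefficients converge. Since $\sum_km_t[k]=m_t(1)=0$, for every $n$ we have

$$M\ge\sum_{|k|\le n}|m_t[k]|+\Big|\sum_{|k|\le n}m_t[k]\Big|.$$

Letting $t\to1$ and then $n\to\infty$ gives (14).

Let $\mathcal B$ be as in (10). Take any $\theta_n\to\infty$, any $f_n$ with $\|f_n\|_\infty\le1$, and any $j_n\in\mathbb Z$. Put $g_n=\mathcal Bf_n$. We claim that

$$\limsup_n\theta_n|\Delta g_n(j_n)|\le M/(1-\gamma). \tag{15}$$

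Pass to a subsequence that attains the upper limit and along which $\tau_{j_n}\to t\in I\cup\{\infty\}$. By (11), Lemma 6 applies with $J'=\mathbb Z$.

*Case $t=\infty$.* By Lemma 6(i), both $\theta_ng_n(j_n)$ and $\theta_ng_n(j_n+1)$ tend to zero.

*Case $t\in I\setminus\{1\}$.* By (7), $v=m_t(S)h$, so $|v(0)|\le M$.

*Case $t=1$.* Now (7) says that $T_1(S)v=h-\alpha$ for a constant $\alpha$. Evaluating the equation in (10) at $j_n$ shows that $\alpha=\lim\alpha_n$, where

$$\alpha_n=\pi_0\tilde f_n+\theta_n(1-\tau_{j_n})g_n(j_n).$$

We have $g_n-\tilde u_n=Q\Delta\tilde u_n=O(1/\theta_n)$ and $\tau_{j_n}\to1$. So replacing $g_n$ by $\tilde u_n$ changes $\alpha_n$ by $o(1)$. The equation $\mathcal A_0\tilde u_n=\tilde f_n-\pi_0\tilde f_n$ then gives

$$\alpha_n=\tilde f_n(j_n)-\beta_{j_n}\Delta\tilde u_n(j_n)+o(1).$$

By Lemma 5 and (10), $|\alpha|\le1/(1-\gamma)$. Since $v=(1/T_1)(S)h-\alpha/b$, inequality (14) gives $|v(0)|\le M/(1-\gamma)$.

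This proves (15). The sequences were arbitrary and $\gamma$ can be taken arbitrarily small, so the first bound in (5) follows. With (13), this completes the proof. ∎

## 5. Proof of Theorem 3

Here $T_t=T=(N-1)/(z-1)$. Its coefficients are $T[k]=\sum_{l>k}\nu_l$ for $k\ge0$, so $\|T\|_{\mathsf W}=T(1)=b$. In (b) and (c) we may assume $b>1$, since for the Poisson law these bounds are known [1, Example 3.3].

**(a)** Take $I=[0,\infty)$. On $J_\theta=\mathbb Z_+$ we have $\mathcal A_1=\mathcal A$, and this operator involves only $g(1),g(2),\dots$. If $g$ is bounded and $\mathcal Ag=f-c$, then $c=\pi(f)$, so $g=g_f$ on $\{1,2,\dots\}$. Conversely, $g_f$ can be extended by the constant $g_f(1)$ to $j\le0$. Hence $H_I(\theta)=H(\theta,\nu)$. Now use Theorem 2 for large $\theta$ and (2) for bounded $\theta$.

**(b)** Repeat Section 4.2 with $\beta(t)\equiv b$. Lemma 5 still applies, because $\delta_j=\theta(b-1+\tau_j)>0$. We choose $q_t$ differently.

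The function $V=(b-T)/(z-1)$ has $\|V\|_{\mathsf W}=\sum_kkT[k]=a$. Let $\hat m_t=m_t$ for $|t-1|\ge\zeta$, and interpolate linearly on $[1-\zeta,1+\zeta]$. Take $q_t=V\hat m_t$. Then

$$\|q_t\|_{\mathsf W}\le aM,\qquad e_t=V\{\sigma_t\hat m_t-(z-1)\}.$$

So $e_t=0$ for $|t-1|\ge\zeta$. For $|t-1|<\zeta$, use $\sigma_tm_s=(z-1)+(s-t)m_s$ at $s=1\pm\zeta$ to get

$$\|e_t\|_{\mathsf W}\le aM\,\frac{\zeta^2-(t-1)^2}{\zeta}\le aM\zeta .$$

Next, $dm_t/dt=m_t/\sigma_t$ and $(1-t)/\sigma_t=1-Tm_t$. Therefore $\hat m_t$ is Lipschitz in $t$ with constant $M(1+bM)/\zeta$. Since $\sum_{k\ne0}|k\,\sigma_t[k]|=b$, formula (8) yields

$$\|K\|\le\frac{2aM}{b}\Big(\zeta+\frac{b(1+bM)}{\zeta\theta}\Big)=\gamma_\theta .$$

Now (11), with $\gamma_\theta$ in place of $\gamma$, gives the claim.

**(c)** We use the following bounds for the solution $u$, on $\{1,2,\dots\}$, of the Stein equation for $\mathrm{Po}(\Lambda)$; see [7] and [1, Example 3.3]:

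$$\|\Delta^ku\|_\infty\le2\Lambda^{-k/2}\|\Delta f\|_\infty\quad(k=0,1,2),\qquad \|u\|_\infty,\ \|\Delta u\|_1\le2\Lambda^{-1}\|f\|_1 . \tag{16}$$

We work in one of two Banach spaces of functions on $\mathbb Z_+$: Lipschitz functions modulo constants, or $\ell^1$. Functions are extended to the negative integers by their value at $0$ in the first case, and by zero in the second.

Put $n=\lceil(b-1)\theta\rceil\ge1$ and $\Lambda=\theta+n$. Translating the $\mathrm{Po}(\Lambda)$ equation by $n$ gives a function $u$ on $\mathbb Z_+$, linear in $f$, that satisfies (16) and

$$\Lambda\Delta u(j)+(\theta-j)u(j)=f(j)-c,\qquad j\ge0,$$

for a constant $c$. Put $w=\theta\Delta u$ on $\mathbb Z_+$, and extend it as above.

Define $q_t$ by (9), with $\beta\equiv b$ and a smooth cutoff $\chi$. Then

$$e_t=\chi(t)\{(T-b+\sigma_1q^\circ)+(1-t)q^\circ\}.$$

By choosing first $q^\circ$ and then the support of $\chi$, we can arrange that $\sum_k\sup_t|e_t[k]|\le1/8$.

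The map $t\mapsto q_t$ is smooth, and its $i$th derivative has norm $O(t^{-i-1})$ as $t\to\infty$. Hence

$$\sum_k\sup_t|q_t[k]|\le\int_0^\infty\|q_t'\|_{\mathsf W}\,dt<\infty,\qquad \sum_k\sup_t|q_t'[k]|\le\int_0^\infty\|q_t''\|_{\mathsf W}\,dt<\infty. \tag{17}$$

The computation that gave (8) shows that $g=u+\theta^{-1}Qw$ satisfies $\mathcal Ag=f-c+Kf$ on $\mathbb Z_+$, where

$$Kf(j)=[r_j(S)w](j),\qquad r_j=e_{j/\theta}+b-\frac\Lambda\theta+\sum_l\nu_lz^l\,(q_{(j+l)/\theta}-q_{j/\theta}).$$

We have $|b-\Lambda/\theta|\le1/\theta$, and both $e_t$ and $q_t$ are Lipschitz in $t$. With (17), this gives

$$\sum_k\sup_j|r_j[k]|\le\tfrac18+O(\theta^{-1}),\qquad \sup_j\|r_{j+1}-r_j\|_{\mathsf W}=O(\theta^{-1}).$$

*The $\ell^1$ case.* Here $\|w\|_1\le2\|f\|_1$. So $\|Kf\|_1\le(\frac14+O(\theta^{-1}))\|f\|_1$, and $\|Qw\|_1\le C\|f\|_1$ by (17).

*The Lipschitz case.* Here $\|\Delta w\|_\infty\le2\|\Delta f\|_\infty$ and $\|w\|_\infty\le2\sqrt\theta\,\|\Delta f\|_\infty$. The identity

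$$\Delta Kf(j)=[r_j(S)\Delta w](j)+[(r_{j+1}-r_j)(S)w](j+1)$$

gives $\|\Delta Kf\|_\infty\le(\frac14+O(\theta^{-1/2}))\|\Delta f\|_\infty$. The same identity for $Q$ gives $\|\Delta Qw\|_\infty\le C\|\Delta f\|_\infty$, and hence $\|\Delta^2Qw\|_\infty\le2C\|\Delta f\|_\infty$. Also $\|Qw\|_\infty\le C\sqrt\theta\,\|\Delta f\|_\infty$.

In both cases $g$ satisfies the bounds claimed in (c), and $\|K\|\le1/2$ for large $\theta$. Applying the construction to $(1+K)^{-1}f$ gives a bounded $g$ with $\mathcal Ag-f$ constant. That constant is $-\pi(f)$, so $g=g_f$.

**(d)** We have $\operatorname{Im}N(e^{ix})=bx+o(x)$, so $N(z)$ is not real for $z\ne1$ near $1$. Outside any neighbourhood of $1$, aperiodicity keeps $\operatorname{Re}N$ bounded away from $1$. Hence $t_*<1$.

For bounded $\theta$ the estimate follows from (2), so let $\theta$ be large. Choose $\phi'\in(t_*,\phi)$. Then (E) holds on $I=[\phi',\infty)$. For $\|f\|_\infty\le1$, let $g=\mathcal Bf$ be given by Theorem 2.

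For $j\ge0$ we have $(\mathcal A-\mathcal A_1)g(j)=(\phi'\theta-j)_+\,g(j)$, which is $O(1)$ by (5). Put $F(x)=\pi(-\infty,x]$. Integrating $\mathcal Ag$ against $\mathcal L(X)-\pi$ and using (5) gives

$$d_{TV}(\mathcal L(X),\pi)\le C\{\varepsilon_0\theta^{-1/2}+\varepsilon_1\theta^{-1}+\mathbb P(X\le\phi'\theta)+F(\phi'\theta)\}. \tag{18}$$

It remains to remove the last term. The identity $\pi(\mathcal A\mathbf 1_{[1,n]})=0$ implies $\theta\sum_l\nu_lF(n-l)\le nF(n)$. Fix $k$ with $s:=\nu_1+\dots+\nu_k>\phi$. Then $F(n-k)\le(\phi/s)F(n)$ for $0\le n\le\phi\theta$. Iterating this from $n=\lfloor\phi\theta\rfloor$ gives

$$F(\phi'\theta)\le o(1)\,F(\phi\theta)\le o(1)\{\mathbb P(X\le\phi\theta)+d_{TV}(\mathcal L(X),\pi)\}.$$

Substitute this in (18) and absorb the distance into the left side. ∎

**Remark (varying $\nu$).** We have $1/H=\inf\|\mathcal Ag+c\|_\infty/\|\Delta g\|_\infty$, where the infimum is over constants $c$ and bounded nonconstant $g$. Replacing $\nu$ by $\nu'$ changes $\mathcal Ag$ by at most $\theta\,d_W(\nu,\nu')\|\Delta g\|_\infty$, where $d_W$ is the Wasserstein distance. So $1/(\theta H(\theta,\nu))$ is 1-Lipschitz in $\nu$. The limit in (a) therefore remains valid when $\nu$ depends on $\theta$ and converges in $d_W$ to a law satisfying (N).

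## 6. Proof of Theorem 4

The construction is a lattice form of the classical failure of $L^\infty$ second-derivative estimates for the heat operator. Steps of size $1$ act as space, and steps of size $L$ act as time. Logarithms are known to be necessary in multivariate Poisson and Poisson process approximation; see the account in [12].

Let $L$ be a large integer and $d=L^3$. Put

$$l\lambda_l=d\,\mathbf 1_{\{l=1\}}+(d/L)\,\mathbf 1_{\{l\le L\}} .$$

Then $\theta=2d$ and $\lambda_1-2\lambda_2=d$. If $g(d+n)=\varphi(n)-\varphi(n-1)$ for a function $\varphi$ on $\mathbb Z$, then

$$\mathcal Ag(d+n)=d\,\mathcal D\varphi(n)-n\{\varphi(n)-\varphi(n-1)\}, \tag{19}$$

where

$$\mathcal D\varphi(n)=\varphi(n+1)-2\varphi(n)+\varphi(n-1)+\frac{\varphi(n+L)-\varphi(n)}L .$$

Fix $\Psi\in C_c^\infty((-2,2)^2)$ with $\Psi(x,y)=x^2-2y$ on $[-1,1]^2$. Below, $C$ depends only on $\Psi$. Write each integer uniquely as $n=x+y$, with $y\in L\mathbb Z$ and $-L/2\le x<L/2$. For $2\sqrt L\le r\le L/8$, put

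$$\varphi_r(n)=r^2\,\Psi(x/r,\,y/r^2).$$

This vanishes for $|x|\ge L/4$. So $\varphi_r(n\pm1)$ is obtained by replacing $x$ with $x\pm1$, and $\varphi_r(n+L)$ by replacing $y$ with $y+L$. Taylor's theorem gives

$$|\mathcal D\varphi_r|\le C,\qquad |\varphi_r(n)-\varphi_r(n-1)|\le Cr .$$

Put $\varrho(n)=\max(|x|,|y|^{1/2})$. If $\varrho(n)\le r/2$, then $\varphi_r$ agrees with $x^2-2y$ at all four points entering $\mathcal D\varphi_r(n)$, so $\mathcal D\varphi_r(n)=2-2=0$. If $\varrho(n)\ge3r$, then $\varphi_r$ vanishes at all four points. Thus $\mathcal D\varphi_r$ is supported in $\{r/2<\varrho<3r\}$.

Let $\varphi=\sum_r\varphi_r$, where $r$ runs over the powers of $8$ in $[2\sqrt L,L/8]$. The number $m$ of terms is at least $c'\log L$, for an absolute $c'>0$. The functions $\mathcal D\varphi_r$ have disjoint supports, so $|\mathcal D\varphi|\le C$. The difference $\varphi(n)-\varphi(n-1)$ is at most $CL$ in modulus and vanishes for $|n|>L^2$.

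By (19), $f=\mathcal Ag$ satisfies $\|f\|_\infty\le C(d+L^3)=2Cd$. Since $g$ is bounded, $\pi(f)=0$ and $g=g_f$. Finally,

$$\Delta g(d)=\varphi(1)-2\varphi(0)+\varphi(-1)=2m .$$

Therefore $H\ge m/(Cd)\ge c\,\theta^{-1}\log\theta$. ∎

## 7. Examples and comparison

**The earlier conditions imply (N).** A sufficient condition for (N) is

$$\operatorname{Re}\{(1-\bar z)N(z)\}<0\quad\text{on }\mathbb T\setminus\{1\}, \tag{20}$$

because $\operatorname{Re}\{(1-\bar z)t\}\ge0$ for $t\ge0$.

* We have $|N(z)-z|\le(b-1)|z-1|$ and $\operatorname{Re}\{(1-\bar z)z\}=-|z-1|^2/2$. So $b<3/2$ implies (20).
* We have $(1-\bar z)N(z)=\sum_l(\nu_l-\nu_{l+1})(z^l-1)$. Suppose that $\nu$ is nonincreasing, and let $k=\gcd\{l:\nu_l>\nu_{l+1}\}$. If $k=1$, then (20) holds. If $k>1$, then $N(e^{2\pi i/k})=0$ and (N) fails.
* Put $\Phi(z)=\sum_l\lambda_lz^l$. The main theorem of [9] is proved by showing that, for some $\delta>0$ and all $p\in[0,1]$ and $z\in\mathbb T$,
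$$\operatorname{Re}\{\Phi(z)-\Phi(z+p(1-z))\}\le-\delta p\,(1-\operatorname{Re}z).$$
Dividing by $p$ and letting $p\to0$ gives (20). For fixed $\nu$, Theorem 3 thus upgrades that Kolmogorov bound to total variation and removes its logarithm.

**Pólya–Aeppli laws.** For $0<p<1$ we have $N(z)=(1-p)^2z/(1-pz)^2$ and $b=(1+p)/(1-p)$. Each $t\ge0$ equals $N(\rho)$ for exactly one $\rho\in[0,1/p)$, and

$$N(z)-N(\rho)=\frac{(1-p)^2(z-\rho)(1-p^2\rho z)}{(1-pz)^2(1-p\rho)^2}.$$

This has no zero on $\mathbb T\setminus\{1\}$, so (N) holds. For $\rho\ne1$ we have $\|1/(z-\rho)\|_{\mathsf W}=1/|1-\rho|$, and hence $\|(z-1)/(z-\rho)\|_{\mathsf W}\le2$. It follows that

$$\|m_t\|_{\mathsf W}\le2\,\frac{(1+p)^2}{(1-p)^2}\cdot\frac{(1-p\rho)^2}{1-p^2\rho}\le2b^2 .$$

Since $|m_0(-1)|=2b^2$, we conclude that $M=2b^2$.

**Neyman type A laws.** Here $N(z)=ze^{s(z-1)}$, whose argument at $z=e^{ix}$ is $x+s\sin x$. This is positive on $(0,\pi]$. So (N) holds exactly when its maximum on that interval is less than $2\pi$. This means $s<s_0$, where $s_0=4.603\ldots$ solves $\arccos(-1/s)+\sqrt{s^2-1}=2\pi$.

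**The perturbation can be arbitrarily large.** Let $\mathcal A_0$ be the $\mathrm{Po}(\theta)$ operator and $\mathcal A_1=\mathcal A$. The norm in (1) satisfies $\gamma\le2(b-1)$ by [1, Example 3.3], and this is asymptotically exact.

To see this, let $g(j)=(j-\theta)/\theta$ for $|j-\theta|\le\theta^{1/4}$. Let $g$ return linearly to zero at $|j-\theta|=\theta^{1/3}$ and vanish beyond. Then $f=\mathcal A_0g-\frac12$ has $\|f\|_\infty=\frac12+o(1)$, while $\mathcal URf(\lfloor\theta\rfloor)\to b-1$. So $\gamma\to2(b-1)$ as $\theta\to\infty$.

For Pólya–Aeppli laws this limit is $4p/(1-p)$. Theorem 3 therefore gives Stein factors of Poisson order for arbitrarily large values of the quantity that [1] requires to be less than one.
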